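\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\emergencystretch=2em

\title[The Lagrangian square peg problem]{A $C^0$ counterexample to the Lagrangian square peg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rectangular Peg Problem for Lagrangian submanifolds of $\bC^n$, with rectangles lying in complex lines.
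We prove that the image of the Clifford torus under a Hamiltonian homeomorphism inscribes rectangles of all shapes if it is Liouville regular.
We then show that for $n\geq3$ this hypothesis cannot be removed: some Hamiltonian homeomorphism carries any given closed connected Lagrangian submanifold to a set that inscribes no square.
The same holds for any given shape of rectangle.
The case $n=1$, which is Toeplitz's problem, remains open.
\end{abstract}

\maketitle

\section{Introduction}

In 1911, Toeplitz~\cite{Toeplitz} asked whether the four vertices of a square can be found on an arbitrary Jordan curve.
This is the Square Peg Problem, and the Rectangular Peg Problem is the same question for a rectangle of any given shape.
Greene and Lobb~\cite{GL21} answered the latter for smooth curves by means of symplectic geometry.
For a continuous curve, the difficulty is that the rectangles on approximating smooth curves may shrink to a point.
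Asano and Ike ruled this out under a condition on the Liouville form.

\begin{theorem}[{\cite[Thm.~1.3]{AI1}}]\label{thm:AI}
Suppose that a Jordan curve is a uniform limit of smooth Jordan curves along which the primitives of the Liouville form converge locally uniformly.
Then it inscribes a rectangle of every shape.
\end{theorem}

Such curves are called \emph{Liouville regular} in~\cite{AI2}, where many fractal curves are shown to have this property and some spirals are shown to lack it; see also Li--Pan~\cite{LiPan}.
For an arbitrary Jordan curve, Greene--Lobb~\cite{GL26} obtained a set of shapes of positive measure.
One would like to know whether Liouville regularity is only a technical hypothesis, which a better understanding of $C^0$ symplectic rigidity would remove, or whether the rectangles can really disappear without it.
This question makes sense in every dimension, and we answer it in $\bC^n$ for all $n\geq3$.

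We equip $\bC^n$ with $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ and $\omega=d\lambda$, and write $\bT^n=(S^1)^n$ for the Clifford torus.

\begin{definition}\label{def:rectangle}
Let $\kappa>0$.
A \emph{$\kappa$-rectangle} in $\bC^n$ is a set of the form
\[
  \{z,\ z+w,\ z+(1+i\kappa)w,\ z+i\kappa w\},
  \quad z\in\bC^n,\ w\in\bC^n\setminus\{0\}.
\]
It is the vertex set of a Euclidean rectangle of side ratio $\kappa$ in a complex line.
A \emph{square} is a $1$-rectangle.
A set \emph{inscribes} a $\kappa$-rectangle if it contains one.
\end{definition}

Just as for a plane curve, a generic closed Lagrangian submanifold inscribes finitely many $\kappa$-rectangles.

\begin{definition}\label{def:regular}
A \emph{Hamiltonian homeomorphism} of $\bC^n$ is a homeomorphism $\Phi$ that is a uniform limit of Hamiltonian diffeomorphisms $\phi_k$ supported in a fixed compact set.
For a closed Lagrangian submanifold $L$, the image $\Phi(L)$ is said to be \emph{Liouville regular} if the $\phi_k$ can be chosen so that
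\[
  (\phi_k^*\lambda-\lambda)|_L=df_k
\]
for a uniformly convergent sequence of functions $f_k\colon L\to\bR$.
\end{definition}

\begin{remark}\label{rem:plane}
For $n=1$, the sets $\Phi(\bT^1)$ are, up to scaling, the Jordan curves of measure zero, by the Schoenflies and Oxtoby--Ulam theorems; compare~\cite{AI1}.
Curves of positive measure inscribe all rectangles by Lebesgue's density theorem.
Thus, asking whether $\Phi(\bT^n)$ always inscribes a square is, for $n=1$, exactly the Square Peg Problem.
\end{remark}

Our first result is that the criterion of Asano and Ike is valid in all dimensions.
For $n=1$ it is contained in Theorem~\ref{thm:AI}.

\begin{theorem}\label{thm:regular}
Let $n\geq1$ and let $\Phi$ be a Hamiltonian homeomorphism of $\bC^n$.
If $\Phi(\bT^n)$ is Liouville regular, then it inscribes a $\kappa$-rectangle for every $\kappa>0$.
\end{theorem}

Our main result is that the conclusion fails without this hypothesis.

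\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\kappa>0$, and let $L\subset\bC^n$ be a closed connected Lagrangian submanifold.
There exists a Hamiltonian homeomorphism $\Phi$ of $\bC^n$ such that $\Phi(L)$ inscribes no $\kappa$-rectangle.
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{cor:main}
Let $n\geq3$.
The image of $\bT^n$ under every Hamiltonian diffeomorphism inscribes a square, whereas its image under some Hamiltonian homeomorphism does not.
\end{corollary}

We stress that the planar problem is \emph{not} settled here, and neither is the case $n=2$.
What Corollary~\ref{cor:main} shows is that an affirmative answer to Toeplitz's question cannot follow from properties of Hamiltonian homeomorphisms that hold in all dimensions.

The closest earlier work is the $C^0$ counterexample to the Arnold conjecture by Buhovsky--Humili\`ere--Seyfaddini~\cite{BHS18}, together with its Lagrangian versions in~\cite{BHS22} and Stoki\'c~\cite{Stokic}.
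From these papers we take the idea that an $h$-principle and an infinite composition can hide symplectic action in an arbitrarily small set.
There, fixed points or intersection points are merged into a single surviving point.
In our problem no solution may survive.
Moreover, the same submanifold carries all four vertices, so that a modification made to remove one rectangle may create others.

Our construction replaces each rectangle by much smaller ones.
We contract the rectangle toward one vertex, and push $L$ across three isotropic surfaces, which we call \emph{walls}, until it contains the paths of the other three vertices.
A very short finger move at the fixed vertex then slides the rectangle along these paths.
For $n\geq3$, the walls create no large rectangles, by general position.
They may create many small ones, which are treated at the next stage.
\smallskip

Section~\ref{sec:general} collects general facts on rectangles in smooth Lagrangian submanifolds and describes the finger move.
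Section~\ref{sec:regular}, which is independent of the others, proves Theorem~\ref{thm:regular}.
We construct the walls in Section~\ref{sec:walls} and prove Theorem~\ref{thm:main} in Section~\ref{sec:counterexample}.

\section{General properties of inscribed rectangles}\label{sec:general}

In this section, we assume $n\geq2$.
We fix $\kappa$ and say ``rectangle'' for ``$\kappa$-rectangle''.
The letter $L$ denotes a closed smooth Lagrangian submanifold of $\bC^n$.
For a map $\psi$, we write $\|\psi\|\coloneqq\sup_x|\psi(x)-x|$.

\subsection{Corners}

Put
\[
  (a_0,a_1,a_2,a_3)\coloneqq(0,\,1,\,1+i\kappa,\,i\kappa),
\]
so that the vertices of a rectangle are $z_j=z_0+a_jw$.
Any two labeled vertices determine the other two linearly.
In particular, there is a constant $K\geq1$ such that
\begin{equation}\label{eq:K}
  \diam Q\leq K|z-z'|
\end{equation}
for any two distinct vertices $z,z'$ of any rectangle $Q$.

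A \emph{corner} is a set $\tau$ consisting of three vertices of a rectangle.
It determines the missing vertex, which we denote by $m(\tau)$, and it has the same diameter as the rectangle.
Three distinct points $z_1,z_2,z_3$ form a corner with these labels if and only if
\[
  \Gamma(z_1,z_2,z_3)\coloneqq\bar a_1z_1-\bar a_2z_2+\bar a_3z_3=0,
\]
and then $m(\tau)=z_0=z_1-z_2+z_3$.
Every corner can be labeled so as to satisfy either this equation or the one with $-\kappa$ in place of $\kappa$.
The two cases are treated in the same way.

We write $\cT(L)$ for the space of corners contained in $L$.
A corner in $\cT(L)$ is called \emph{regular} if $\Gamma|_{L^3}$ is a submersion at it.

\begin{lemma}\label{lem:corner}
\begin{enumerate}[(1)]
\item The diameters of corners in $L$ have a positive lower bound, which is uniform in a $C^1$-neighborhood of $L$. In particular, $\cT(L)$ is compact.
\item A corner is regular if and only if $\bigcap_{j=1}^3a_j^{-1}T_{z_j}L=0$.
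\item Near a regular corner, $\cT(L)$ is an $n$-manifold and $m$ is a Lagrangian immersion.
\end{enumerate}
\end{lemma}
\begin{proof}
A sequence of corners shrinking to a point would produce, after rescaling, a complex line in a Lagrangian subspace.
This proves (1).

Since $\omega(\xi,\bar a_jv)=\omega(a_j\xi,v)$, a vector $\xi$ is $\omega$-orthogonal to the image of $d(\Gamma|_{L^3})$ exactly when $a_j\xi\in T_{z_j}L$ for $j=1,2,3$.
This proves (2).

A vector in the kernel of $dm$ has the form $(a_1\xi,a_2\xi,a_3\xi)$, so $m$ is an immersion by (2).
The sums $\sum_j(-1)^j$, $\sum_j(-1)^ja_j$, and $\sum_j(-1)^j|a_j|^2$ over $0\leq j\leq3$ all vanish.
Hence $\sum_j(-1)^jz_j^*\omega=0$ on the space of labeled rectangles, which gives $m^*\omega=0$ on $\cT(L)$.
\end{proof}

\subsection{General position}

We use general position in the following form.
Let $Z\subset\bC^n$ be compact, possibly empty.
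At finitely many distinct points outside $Z$, a Hamiltonian vector field supported away from $Z$ can take arbitrary values.
Suppose that distinct points, ranging over manifolds of total dimension $d$, are subject to $e$ equations with values in $\bC^n$.
Suppose also that the equations are submersive with respect to the points that we are allowed to move.
Applying the parametric transversality theorem on an exhaustion by compact sets, we find an arbitrarily $C^\infty$-small perturbation after which the equations are transverse.
The solution set then has dimension $d-2ne$, and is empty if this number is negative.
A rectangle is defined by two equations, and they are submersive with respect to any two vertices.

\begin{definition}\label{def:generic}
We call $L$ \emph{nondegenerate} if its rectangles are pairwise disjoint and are transverse solutions of the defining equations on $L^4$.
We call $L$ \emph{generic} if, in addition, all its corners are regular and there are only countably many pairs $\tau\neq\tau'$ in $\cT(L)$ with $m(\tau)=m(\tau')$.
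\end{definition}

By Lemma~\ref{lem:corner}(1), a nondegenerate $L$ has finitely many rectangles.
After a $C^1$-small perturbation it is still nondegenerate, and its rectangles are the continuations of the original ones.
The corners of a transverse rectangle are regular.
If $L$ is generic, then $m$ is transverse to $L$ and has no multiple point on $L$.

\begin{lemma}\label{lem:generic}
Every $L$ can be made generic by a $C^\infty$-small Hamiltonian diffeomorphism.
\end{lemma}
\begin{proof}
We apply general position.
Corners and rectangles have expected dimensions $n$ and $0$.
Two distinct rectangles share at most two vertices.
Hence two distinct corners with the same missing vertex consist of five or six points subject to three independent equations, and the expected dimension is at most $0$.
Requiring the missing vertex to lie on $L$ lowers it by $n$.
\end{proof}

\subsection{The finger move}

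We recall the neighborhood theorem for clean intersections.

\begin{lemma}[{\cite{Weinstein}, \cite[Sect.~3.4]{Pozniak}}]\label{lem:normal}
Let $\Lambda$ be a Lagrangian submanifold, not necessarily closed, that meets $L$ cleanly.
Near any compact subset of $\Lambda$, there is a symplectic identification of $\bC^n$ with $T^*\Lambda$ that is the identity on $\Lambda$ and takes $L$ to the conormal bundle of $\Lambda\cap L$.
\end{lemma}

Both of our modifications of $L$ are generated by the following function.

\begin{lemma}\label{lem:profile}
Let $d\geq2$ and $\eta>0$.
There is a smooth function $h\colon\bR^d\to\bR$, supported in $\{|p|<\eta\}$, with the following properties:
\begin{enumerate}[(1)]
\item $h(0)=0$ and $\nabla h(0)=e_1\coloneqq(1,0,\dots,0)$;
\item $|h|<\eta$, $-\eta<\partial_1h\leq1$, and $|\partial_jh|<\eta$ for $j\geq2$;
\item the set $\{|p|\leq\eta,\ \partial_1h\leq0\}$ and the sets $\{\partial_1h=s\}$ for $0<s\leq1$ are connected.
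\end{enumerate}
\end{lemma}
\begin{proof}
Choose an odd function $b\in C_c^\infty(\bR)$ such that $b'$ decreases strictly from $1$ to $0$ on $[0,1]$ and $-\eta<b'\leq0$ on $[1,\infty)$.
Choose a smooth radial function $\beta$ on $\bR^{d-1}$ that decreases strictly from $1$ to $0$ along the radii of the unit ball and vanishes outside it.
For small $r>0$, the function
\[
  h(p_1,p')\coloneqq r^2\,b(p_1/r^2)\,\beta(p'/r)
\]
has the required support and satisfies (1) and (2).
The set $\{\partial_1h>0\}$ is the cylinder $\{|p_1|<r^2,\ |p'|<r\}$, on which $\partial_1h$ decreases strictly along rays from the origin.
Its positive level sets are therefore topological $(d-1)$-spheres or a point, and (3) follows.
\end{proof}

The next proposition says that a rectangle can be slid along any path of corners by changing $L$ near one vertex only.

\begin{proposition}\label{prop:finger}
Let $L$ be generic and let $z$ be a vertex of a rectangle $Q\subset L$.
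Let $0<\gamma<\diam Q$, and let $B$ be an open ball of diameter less than $\gamma/K$.
Suppose that a path in $m^{-1}(B)\subset\cT(L)$ joins $Q\setminus\{z\}$ to a corner of diameter less than $\gamma$.
Then there is a Hamiltonian diffeomorphism $\psi$ supported in $B$ such that every rectangle in $\psi(L)$ of diameter at least $\gamma$ is a rectangle in $L$ other than $Q$.
The support can be chosen to meet $L$ only in a given neighborhood of $z$.
\end{proposition}
\begin{proof}
Since $\dim\cT(L)\geq2$, we may take the path to be a smooth embedded arc $(\tau_s)_{s\in[0,1]}$ that avoids the countably many multiple points of $m$ and meets the finite set $m^{-1}(L)$ only at $\tau_0$.
By compactness of $\cT(L)$, a thin neighborhood $U\subset B$ of the arc $s\mapsto m(\tau_s)$ meets the image of $m$ in a single embedded Lagrangian sheet $\Lambda$.
It meets $L$ only near $z$.
By Lemma~\ref{lem:normal}, we may choose Darboux coordinates $(q,p)$ on $U$ in which $\Lambda=\{p=0\}$, $L=\{q=0\}$, and $m(\tau_s)=(se_1,0)$.

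Take $h$ from Lemma~\ref{lem:profile} with $d=n$, and a cutoff function $\chi$ supported in $U$ and equal to $1$ near the arc.
Let $\psi$ be the time-one map of $\chi\,h(p)$.
For small $\eta$, we have $\psi(L)\cap U=\{q=\nabla h(p)\}$.
This meets $\Lambda$ only at $m(\tau_1)$.

By \eqref{eq:K}, a rectangle in $\psi(L)$ of diameter at least $\gamma$ has at most one vertex in $U$.
If it had one, the other three would form a corner $\tau\subset L$ with $m(\tau)\in\psi(L)\cap\Lambda$.
Then $\tau=\tau_1$, whose diameter is too small.
Thus the rectangle lies in $L\setminus U$, and it differs from $Q$ because $z\in U$.
\end{proof}

\section{Liouville regular tori}\label{sec:regular}

In this section, we prove Theorem~\ref{thm:regular}.
As in~\cite{GL24,AI1}, we obtain one diagonal of a rectangle by rotating the other about its midpoint.
In place of Floer homology or sheaves, we use a continuity argument for holomorphic discs in the manner of Gromov~\cite{Gromov85}.
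We refer to~\cite[Ch.~4 and App.~C]{MS} for Gromov compactness and for linear boundary value problems on the disc.
We recall that such a problem of rank one and Maslov index $\mu$ has index $\mu+1$ and is surjective if $\mu\geq-1$.
A nonzero solution has exactly $\mu$ zeros, counted with multiplicity and with interior zeros counted twice.

\subsection{Turning a chord through a half turn}

Let $\phi$ be a compactly supported Hamiltonian diffeomorphism and put $L=\phi(\bT^n)$.
On $\bC^n\times\bC^n$ we use the form $\omega\oplus\omega$ and write points as $(c+w,c-w)$.
Let $\theta\colon\bR\to[0,\pi]$ be smooth and nondecreasing, equal to $0$ near $-\infty$ and to $\pi$ near $+\infty$.
Let $(J_s)_{s\in\bR}$ be a smooth family of $\omega$-compatible almost complex structures on $\bC^n$, standard outside a compact set and independent of $s$ near $\pm\infty$.

We consider finite-energy maps $u=(c+w,c-w)$ on the strip $\bR_s\times[0,1]_t$ that are holomorphic for $J_s\oplus J_s$ and satisfy
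\begin{equation}\label{eq:boundary}
  c\pm w\in L\ \text{ for }t=0,
  \qquad
  c\pm e^{-i\theta(s)}w\in L\ \text{ for }t=1.
\end{equation}
Near each end, both conditions say that $u\in L\times L$.
Hence $u$ extends smoothly to the disc obtained by adding the points $\pm\infty$.
The four paths in \eqref{eq:boundary}, with those on $t=1$ traversed backward, join to form a single loop $\partial u$ in $L$.
Stokes' theorem gives
\begin{equation}\label{eq:energy}
  \int u^*(\omega\oplus\omega)+\int_{\bR}\theta'(s)\,|w(s,1)|^2\,ds=\int_{\partial u}\lambda,
\end{equation}
and both integrands on the left are nonnegative.

Write $(x,y)\coloneqq(\phi^{-1}(c+w),\phi^{-1}(c-w))$.
We call $u$ a \emph{half turn} if $\phi^{-1}(\partial u)$ is homologous to the first circle factor of $\bT^n$ and
\begin{equation}\label{eq:constraint}
  x=(1,\dots,1),\ y_1=-1\ \text{ at }-\infty,
  \qquad
  y_1=-x_1\ \text{ at }+\infty.
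\end{equation}
For a half turn, the right-hand side of \eqref{eq:energy} equals $\pi$.

\begin{proposition}\label{prop:half-turn}
A half turn exists for every choice of $\phi$, $\theta$, and $(J_s)$.
\end{proposition}
\begin{proof}
First let $\phi$ be the identity and let $J_s$ be standard.
The problem then splits into its $n$ coordinates.
For $j\geq2$, the identity \eqref{eq:energy} in the $j$-th coordinate has right-hand side zero, so that $w_j\equiv0$ and $c_j\equiv1$.

For the first coordinate, let $\tilde w$ be $w_1$ on $t=0$ and $e^{-i\theta}w_1$ on $t=1$.
The function $\varrho\coloneqq(c_1+\tilde w)(c_1-\tilde w)$ is a loop of degree one in $S^1$.
Since $|c_1\pm\tilde w|=1$, we have $c_1^2=|c_1|^2\varrho$ and $\tilde w^2=-|w_1|^2\varrho$ on the boundary.
Thus $c_1$ and $w_1$ solve linear problems of Maslov indices $1$ and $0$.
By \eqref{eq:constraint}, $c_1$ vanishes at two boundary points, so $c_1\equiv0$.
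Then $w_1$ has no zero and has modulus one on the boundary, so $w_1\equiv1$.
Hence there is exactly one half turn.
Its linearization splits into problems of Maslov indices $1,0$ for $c_1,w_1$, and $0,-1$ for $c_j,w_j$ with $j\geq2$.
It is surjective with kernel of dimension $n+2$, on which the $n+2$ linearized conditions \eqref{eq:constraint} have only the zero solution.
This half turn is therefore a transverse zero of a Fredholm section of index zero.

Now deform these data to the given ones.
We claim that the set of all half turns along the deformation is compact.
By \eqref{eq:energy} the energy is bounded, so the only possible failure is the bubbling of a disc with boundary on $L\times L$.
Such a disc has area at least $\pi$.
Hence there is only one bubble, and the left-hand side of \eqref{eq:energy} vanishes for the main component.
That component is then a constant with $w=0$.
At least one of the points $\pm\infty$ is away from the bubble, and there \eqref{eq:constraint} fails.
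This proves the claim.
The number of half turns modulo $2$, defined by a small perturbation of the section, is thus constant along the deformation.
\end{proof}

\subsection{Stretching the strip}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $\phi_k$ and $f_k$ as in Definition~\ref{def:regular}.
Note that $\phi_k^{-1}\to\Phi^{-1}$ uniformly.
Let $\theta_*\in(0,\pi)$ be the angle between the diagonals of a $\kappa$-rectangle, so that the $\kappa$-rectangles are the sets $\{c\pm w,\ c\pm e^{-i\theta_*}w\}$ with $w\neq0$.
Suppose that $\Phi(\bT^n)$ contains none.

Let $\theta_k$ rise from $0$ to $\theta_*$ on $[-k-1,-k]$, equal $\theta_*$ on $[-k,k]$, and rise to $\pi$ on $[k,k+1]$, the shapes of the two ramps being independent of $k$.
Let $J_s$ be standard for $|s|\leq k+1$, and let it be the push-forward of the standard structure by $\phi_k$ for $|s|\geq k+1+\delta_k$.
In between, we run through a path of compatible structures chosen independently of $\delta_k$.
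Let $u_k$ be a half turn for these data.
Its Euclidean Dirichlet energy is bounded by a constant depending on $k$ but not on $\delta_k$.
By the Cauchy--Schwarz inequality, we may choose $\delta_k$ so small that
\begin{equation}\label{eq:seam}
  \bigl\|u_k(\pm(k+1),\cdot)-u_k(\pm(k+1+\delta_k),\cdot)\bigr\|_{L^2[0,1]}\leq1/k.
\end{equation}

Since the energy is at most $\pi$, there is $s_k\in[-k,k]$ such that the length of $u_k(s_k,\cdot)$ tends to zero.
Along a subsequence, the four points \eqref{eq:boundary} at $s=s_k$ converge to points $c\pm w$, $c\pm e^{-i\theta_*}w$ of $\Phi(\bT^n)$.
Our assumption forces $w=0$, so their preimages under $\phi_k$ converge to a single point of $\bT^n$.

Split the left-hand side of \eqref{eq:energy} at $s=s_k$ into nonnegative parts $A_k^-+A_k^+=\pi$.
By Stokes' theorem, $A_k^-$ is, up to $o(1)$, the sum of the integrals of $\lambda$ along two paths of the form $\phi_k\circ\alpha$, where $\alpha\colon[0,1]\to\bT^n$ joins two of these preimages.
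We have
\[
  \int_{\phi_k\circ\alpha}\lambda=\int_\alpha\lambda+f_k(\alpha(1))-f_k(\alpha(0))\in\pi\bZ+o(1),
\]
because the $f_k$ converge uniformly.
Along a subsequence, one of $A_k^\pm$ therefore tends to zero.
We treat $A_k^-$, the other case being the same.

On $[-k-1,-k]\times[0,1]$, both the Dirichlet energy of $w$ and $\int\theta_k'|w(s,1)|^2ds$ tend to zero.
The Poincar\'e and trace inequalities, together with \eqref{eq:seam}, show that $w\to0$ in $L^2$ on the segment $s=-k-1-\delta_k$.
Since the $\phi_k^{-1}$ are equicontinuous, $x-y\to0$ in measure on this segment.
To its left, $(x,y)$ is holomorphic for the standard structure, has boundary on $\bT^n\times\bT^n$, and has energy tending to zero.
After a translation in $s$, a subsequence converges to a constant, uniformly near $-\infty$ and in $L^2$ on the segment.
This constant satisfies $x=y$, contrary to \eqref{eq:constraint}.
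\end{proof}

\section{Isotropic walls}\label{sec:walls}

From now on, we assume $n\geq3$ and use the notation of Section~\ref{sec:general}.
We need the following case of Gromov's $h$-principle.

\begin{theorem}[{\cite[Sect.~3.4]{Gromov86}, \cite[Ch.~14 and 16]{EM}}]\label{thm:h}
Let $\Delta$ be a compact two-dimensional disc, possibly with corners, and let $A\subset\partial\Delta$ be a closed arc.
Let $F\colon\Delta\to\bC^n$ be a continuous map that is an isotropic immersion near $A$.
Then $F$ is a uniform limit of isotropic immersions, each of which agrees with $F$ near $A$.
\end{theorem}

Indeed, $F^*\lambda$ has a primitive near $A$.
Any continuous extension of it lifts $F$ to the contact manifold $\bC^n\times\bR$, where the relative $C^0$-dense $h$-principle for isotropic immersions applies.
There is no formal obstruction, since $\Delta$ deformation retracts onto $A$.

Set
\[
  D\coloneqq\{(t,\sigma)\in\bR^2\mid0\leq\sigma\leq t<1\}.
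\]
We call $\{\sigma=0\}$ the \emph{base} of $D$ and $\{\sigma=t\}$ its \emph{edge}.

\begin{definition}\label{def:walls}
Let $Q=\{z_0,z_1,z_2,z_3\}$ be a labeled rectangle in $L$.
A \emph{system of walls} for $Q$ consists of three isotropic immersions $W_1,W_2,W_3$ of a neighborhood of $D$ into $\bC^n$ with the following properties:
\begin{enumerate}[(1)]
\item the restrictions $W_j|_D$ are injective, and their images are pairwise disjoint and do not contain $z_0$;
\item $W_j(0,0)=z_j$, and $W_j(t,\sigma)\to z_0$ as $t\to1$ in $D$;
\item $W_j^{-1}(L)=\{\sigma=0\}$, and $\partial_\sigma W_j$ is nowhere tangent to $L$ there;
\item $W_j(t,t)=z_0+a_j\zeta(t)$ for a path $\zeta\colon[0,1)\to\bC^n\setminus\{0\}$ independent of $j$;
\item $\Gamma(W_1,W_2,W_3)=0$ on a neighborhood of $(0,0)$ in $D$.
\end{enumerate}
We write $Y_Q$ for the compact set $\{z_0\}\cup\bigcup_jW_j(D)$.
\end{definition}

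To measure how small a rectangle is, we must take into account how its vertices are connected in $L$.

\begin{definition}\label{def:admissible}
A pair $(L,\cB)$ is \emph{admissible} if $L$ is nondegenerate and $\cB=(B_Q)_Q$ is a family of open balls, indexed by the rectangles in $L$, such that each $Q$ lies in one connected component of $L\cap B_Q$.
\end{definition}

The balls are allowed to overlap.

\begin{proposition}\label{prop:walls}
Let $(L,\cB)$ be admissible.
After applying to $L$ an arbitrarily $C^1$-small Hamiltonian diffeomorphism, supported in a given neighborhood of $L\cup\bigcup_QB_Q$, we can find a system of walls for each rectangle $Q\subset L$ so that
\begin{enumerate}[(1)]
\item the sets $Y_Q$ are pairwise disjoint and $Y_Q\subset B_Q$;
\item every rectangle in $Y\coloneqq L\cup\bigcup_QY_Q$ has two vertices in the same ball $B_Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
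Label each rectangle as $z_j=z_0+a_jw$.
By a small perturbation fixing the vertices, we arrange that the three spaces $\bar a_jT_{z_j}L$, $j=1,2,3$, are pairwise transverse.
Near a vertex, $L$ is the graph over its tangent space of the differential of a function vanishing to third order.
Cutting off this function, which is a $C^1$-small change of $L$, we make $L$ affine near each vertex.

We first define the walls near $(0,0)$.
Choose a nonzero $(v_1,v_2,v_3)\in\prod_jT_{z_j}L$ with $\Gamma(v_1,v_2,v_3)=0$.
Each $v_j$ is nonzero by the pairwise transversality.
The vectors $\bar a_jv_j$ are linearly dependent over $\bR$, so the conditions $\omega(v_j,a_j\xi)=0$ define a space of vectors $\xi$ of dimension at least $2n-2>n$.
Choose such a $\xi$ with $a_j\xi\notin T_{z_j}L$ for all $j$, and put
\[
  W_j(t,\sigma)\coloneqq z_j+(t-\sigma)v_j+\sigma a_j\xi
\]
near $(0,0)$.
These germs are isotropic and satisfy (3), (4), and (5) of Definition~\ref{def:walls}, with $\zeta(t)=w+t\xi$.

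Next we extend the walls along the base and the edge.
By admissibility, we can extend $W_j(t,0)$ to an immersed path in $L\cap B_Q$ tending to $z_0$.
Since $\dim L\geq3$, we may assume that all these paths, for all $Q$, are injective and pairwise disjoint and pass through no vertex for $t>0$.
Since $B_Q$ is convex, we can extend $\zeta$ to an immersed path in $\bC^n\setminus\{0\}$ tending to $0$, with $z_0+a_j\zeta(t)\in B_Q$.
For generic choices of the paths $\zeta$, the edges are injective and pairwise disjoint and miss $L$ for $t>0$.
By the neighborhood theorem for isotropic curves, $W_j$ extends to an isotropic immersion near the base and the edge, with $\partial_\sigma W_j$ not tangent to $L$ along the base.

Take a sequence $0=t_0<t_1<\cdots$ tending to $1$.
We fill in the pieces $D\cap\{t_k\leq t\leq t_{k+1}\}$ in turn by Theorem~\ref{thm:h}, enlarging each piece slightly to the right.
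The arc $A$ consists of the base, the left side, and the edge of the piece.
We choose $F$ with values close to the convex hull of the image of $A$, and close to a straight segment near the right side.
If the approximation errors are small and tend to zero, we obtain isotropic immersions $W_j\colon D\to B_Q$ tending to $z_0$ as $t\to1$.

Fix a small closed neighborhood $D_0$ of $(0,0)$ in $D$ on which the $W_j$ are affine and meet $L$ and the edges only along their own sides.
Near any point off the base, the edge, and $D_0$, we can move $W_j$ freely through isotropic immersions by a local Hamiltonian flow.
Since $2+2<2n$ and $2+n<2n$, general position makes the walls injective, pairwise disjoint, and disjoint from $L$ off their bases.
This gives systems of walls satisfying (1).

Finally, let $Z_Q\subset Y_Q$ be the compact set consisting of $z_0$, the three edges, and the three sets $W_j(D_0)$.
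We perturb all of $Y$ by Hamiltonian diffeomorphisms whose restriction to each $Z_Q$ is a translation.
Small perturbations of this kind preserve the properties obtained so far.
They move four distinct points independently, provided that no two lie in the same $Z_Q$.
For rectangles in $Y$ with a vertex off $L$, the expected dimension is at most $3n+2-4n<0$.
Hence, after a perturbation, each such rectangle has two vertices in some $Z_Q$.
The rectangles in $L$ are still the sets $Q\subset Z_Q$, by nondegeneracy.
This proves (2).
\end{proof}

\begin{remark}\label{rem:action}
Call $W_j(\{t\}\times[0,t])$ a \emph{rung} of the wall.
Since the wall is isotropic, the integral of $\lambda$ over a rung is the difference of its integrals along the edge and the base up to $t$.
This need not tend to zero as $t\to1$, although the rung shrinks to a point.
In this way the construction below can produce very small arcs with large Liouville integral, which is the behavior that Liouville regularity forbids.
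\end{remark}

\section{The counterexample}\label{sec:counterexample}

In this section, we show how to shrink all the rectangles at once, and then pass to a limit.

\subsection{Shrinking the rectangles}

\begin{proposition}\label{prop:shrink}
Let $(L,\cB)$ be admissible, and suppose that all balls in $\cB$ have diameter at most $\rho$.
Let $O$ be an open set containing $L$ and these balls, and let $\varepsilon>0$.
Then there exist a compact set $N\subset O$, a Hamiltonian diffeomorphism $\phi$ supported in $O$, and an admissible pair $(\phi(L),\cB')$ with the following properties:
\begin{enumerate}[(1)]
\item $N$ contains no rectangle of diameter at least $K\rho$;
\item $\Int N$ contains $\phi(L)$ and all balls in $\cB'$;
\item $\diam B'<\varepsilon$ and $\diam\phi^{-1}(B')<\varepsilon$ for every $B'\in\cB'$;
\item for every $x\in\bC^n$, either $|\phi(x)-x|<\varepsilon$, or $x$ and $\phi(x)$ are both within $\varepsilon$ of the same ball in $\cB$.
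\end{enumerate}
\end{proposition}

The order of the choices in the proof matters: we fix $N$ first, and only afterward decide how small the new rectangles will be.

\begin{proof}
\emph{Step 1: the set $N$.}
Apply Proposition~\ref{prop:walls}, with a perturbation $\psi_1$ satisfying $\|\psi_1\|<\varepsilon/10$.
Put $L_1\coloneqq\psi_1(L)$, and let $Q$ now range over the rectangles in $L_1$.
By \eqref{eq:K}, the compact set $Y=L_1\cup\bigcup_QY_Q$ contains no rectangle of diameter at least $K\rho$.
The same is therefore true of a small compact neighborhood $N\subset O$ of $Y$.
This gives (1).
Choose pairwise disjoint open sets $U_Q$ with $Y_Q\subset U_Q\subset B_Q$.

We will use the following coordinates near a compact piece $W_j(D\cap\{t\leq t'\})$ of a wall.
Choose a Lagrangian subbundle of its symplectic normal bundle that is transverse, along the base, to the reduction of $TL_1$.
It thickens the piece to a Lagrangian submanifold meeting $L_1$ cleanly along the base.
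Lemma~\ref{lem:normal} then gives Darboux coordinates $(t,q;p_t,p)$, with $q,p\in\bR^{n-1}$, in which
\begin{equation}\label{eq:chart}
  W_j(t,\sigma)=(t,\sigma e_1;0,0),
  \qquad
  L_1=\{q=0,\ p_t=0\}.
\end{equation}

\smallskip
\emph{Step 2: a preliminary stretching.}
This step serves to control $\phi^{-1}$.
Choose $t'<1$ so that all rungs with $t\geq t'$ have diameter less than $\varepsilon/10$.
Near each wall, consider the Hamiltonian $-\chi q_1p_1$.
Here $\chi\geq0$ equals $1$ on the piece $t\leq t'$, and is supported in a thin neighborhood of this piece that lies in $U_Q$ and misses the other walls.
We take these neighborhoods pairwise disjoint.
The Hamiltonian vanishes on $L_1$, so its flow preserves $L_1$.
On the wall its vector field is $-\chi\sigma\,\partial_\sigma$, so the forward flow maps each rung into itself.
Let $S^{-1}$ be the flow of the sum of these Hamiltonians at a large time.
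Then $S(L_1)=L_1$, and
\begin{equation}\label{eq:rungs}
  \diam S^{-1}(I)<\varepsilon/10\quad\text{for every rung }I.
\end{equation}

Choose $0<\delta<\varepsilon/10$ so that the $10\delta$-neighborhood of $Y$ lies in $\Int N$ and $S^{-1}$ takes sets of diameter at most $10\delta$ to sets of diameter less than $\varepsilon/10$.
The set $Y$ is a continuous image of the disjoint union of $L_1$ and finitely many closed triangles, so it is locally connected.
Hence there is $0<\gamma<\delta/10$ such that
\begin{equation}\label{eq:connected}
\begin{gathered}
  \text{every subset of $Y$ of diameter at most $5\gamma$}\\
  \text{lies in a continuum in $Y$ of diameter less than $\delta$.}
\end{gathered}
\end{equation}
Let $B_Q^*$ be the open ball of radius $\gamma/(3K)$ about the vertex $z_0$ of $Q$.
Decreasing $\gamma$, we assume that $\gamma<\diam Q$ and $B_Q^*\subset U_Q$ for every $Q$.

\smallskip
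\emph{Step 3: a path of corners.}
Choose $t_-$ close to $0$, $t_+$ close to $1$, and a function $g\in C_c^\infty((0,1))$ with $0\leq g(t)\leq t$ and with $g(t)=t$ on $[t_-,t_+]$.
By (4) and (5) of Definition~\ref{def:walls},
\[
  \tau_Q(t)\coloneqq\bigl(W_j(t,g(t))\bigr)_{j=1,2,3},
  \quad 0\leq t\leq t_+,
\]
is a path of corners starting at $Q\setminus\{z_0\}$.
Its missing vertex is $z_0$ for $t\geq t_-$.
Let $Y_g\subset Y$ be the union of $L_1$ and the parts $\{\sigma\leq g(t)\}$ of all the walls.
Replacing $\sigma$ by $\min\{\sigma,g(t)\}$ defines a retraction $r\colon Y\to Y_g$.
We take $t_-$ and $1-t_+$ so small that
\begin{equation}\label{eq:path}
  m(\tau_Q(t))\in B_Q^*\ \text{ for all }t,
  \qquad
  \diam\tau_Q(t_+)<\gamma,
  \qquad
  \|r\|<\gamma.
\end{equation}
Let $X$ be the union of the rungs with $t\in\supp g$.
This compact set contains no vertex of any $Q$.

\smallskip
\emph{Step 4: general position.}
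Perturb the paths $\tau_Q$ slightly, as smooth paths of corners in $\bC^n$, to paths $\tilde\tau_Q(t)=(z_1(t),z_2(t),z_3(t))$.
Let $A$ be the union of all the arcs $z_j([0,t_+])$.
Any two of the three vertices at a given time can be moved freely, and different paths or different times can be treated independently.
We can thus arrange the following:
\begin{enumerate}[(a)]
\item $\dot z_1(t)$ and $\dot z_3(t)$ are linearly independent over $\bC$ for all $t$;
\item $A$ contains no rectangle.
\end{enumerate}
For (a), the dependent pairs have real codimension $2n-2>1$.
For (b), if at most two vertices of a rectangle belong to any one corner $\tilde\tau_Q(t)$, then the four vertices move independently and the expected dimension is $4-4n$.
Otherwise the point $m(\tilde\tau_Q(t))$ belongs to a different corner $\tilde\tau_{Q'}(t')$, and the expected dimension is $2-2n$.

An isotopy of disjoint compact arcs is induced by a Hamiltonian isotopy, since every $1$-form on an arc is exact.
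Hence a $C^\infty$-small Hamiltonian diffeomorphism takes each $\tau_Q$ to $\tilde\tau_Q$.
We compose it with a further perturbation fixing $A$ pointwise, and claim that the result $\psi_2$ can be chosen so that
\begin{equation}\label{eq:no-new}
  \text{every rectangle in $\psi_2(Y_g)$ lies in $\psi_2(L_1)$.}
\end{equation}
Consider a rectangle with a vertex off $\psi_2(L_1)$.
If at most two vertices lie in $A$, then two can be moved, and the expected dimension is at most $3n+2-4n<0$.
If exactly three lie in $A$, then the fourth is determined by two points of $A$.
It therefore lies in a fixed finite union of smooth images of surfaces, which general position allows it to avoid because $n+2<2n$.
The remaining case is excluded by (b).

We take $\psi_2$ so small that $\|\psi_2\|<\gamma/10$ and that the paths $\tilde\tau_Q$ satisfy the first two conditions in \eqref{eq:path}.
We also require that the rectangles in $\psi_2(L_1)$ be the transverse continuations $\tilde Q$ of the $Q$, and that they miss $\psi_2(X)$.
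Since $Q\setminus\{z_0\}$ is regular, the implicit function theorem allows us to assume, in addition, that the corresponding corner of $\tilde Q$ is joined to $\tilde\tau_Q(0)$ by a short path of regular corners of $\psi_2(L_1)$.
This path misses $\psi_2(X)$, and its missing vertices lie in $B_Q^*$.

\smallskip
\emph{Step 5: pushing across the walls.}
Take $h$ from Lemma~\ref{lem:profile} with $d=n-1$.
Let $\chi$ now be a cutoff function, independent of $\eta$, that equals $1$ near $X$ and is supported in a thin neighborhood of $X$ inside $\bigcup_QU_Q$.
Let $P$ be the time-one map of the Hamiltonian given by $\chi\,g(t)h(p)$ in the coordinates \eqref{eq:chart}.
For small $\eta$, it acts on $L_1$ by
\begin{equation}\label{eq:push}
  P(t,0;0,p)=\bigl(t,\ g(t)\nabla h(p);\ -g'(t)h(p),\ p\bigr).
\end{equation}
Every component of the vector field, except the $q_1$-component, is $O(\eta)$.
So if $P(x)\neq x$, then $x$ and $P(x)$ are both close to one rung.
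Choosing first $\supp\chi$ and then $\eta$ small, we obtain from \eqref{eq:rungs} that
\begin{equation}\label{eq:inverse}
  |S^{-1}P^{-1}(x)-S^{-1}(x)|<\varepsilon/5\quad\text{for all }x.
\end{equation}

As $\eta\to0$, the set $P(L_1)$ converges to $Y_g$ in the Hausdorff distance, and it agrees with $L_1$ outside a shrinking neighborhood of $X$.
Put $L_2\coloneqq\psi_2P(L_1)$.
By \eqref{eq:no-new} and compactness, for small $\eta$ every rectangle in $L_2$ of diameter at least $\gamma$ is close to some $\tilde Q$.
Near its vertices $L_2$ agrees with $\psi_2(L_1)$, so it equals $\tilde Q$.
Setting $p=0$ in \eqref{eq:push} shows that $L_2$ contains the paths $\tilde\tau_Q$.
It also contains the short paths from Step 4.

We shall need a continuous surjection
\begin{equation}\label{eq:collapse}
  f\colon P(L_1)\to Y_g
  \quad\text{with connected fibers and }\|f\|<\gamma.
\end{equation}
Consider the balls $\{t\}\times\{|p|\leq\eta\}\subset L_1$ for $t\in\supp g$.
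Shrinking radially in $p$, we find a continuous surjection $f_0\colon L_1\to L_1$, with $\|f_0\|=O(\eta)$, that collapses each of these balls to its center and has no other nontrivial fibers.
For $x\in L_1$, define
\[
  f(P(x))\coloneqq
  \begin{cases}
    W_j\bigl(t,\ g(t)\max\{\partial_1h(p),0\}\bigr),
      &\text{if $x=(t,p)$ lies in one of the balls,}\\
    f_0(x),&\text{otherwise.}
  \end{cases}
\]
The first formula agrees with $f_0$ where $|p|=\eta$ or $g(t)=0$, so $f$ is continuous.
It is surjective, and its fibers are connected by Lemma~\ref{lem:profile}(3).
By \eqref{eq:push} we have $\|f\|=O(\eta)$, which gives \eqref{eq:collapse}.
We now fix $\eta$.

\smallskip
\emph{Step 6: the finger moves.}
We first make the corners $\tilde\tau_Q(t)$ regular.
Put $\xi_j\coloneqq a_j^{-1}\dot z_j(t)$ and $\Lambda_j\coloneqq a_j^{-1}T_{z_j(t)}L_2$.
By (a) and the equation $\Gamma(\dot z_1,\dot z_2,\dot z_3)=0$, the three vectors $\xi_j$ are pairwise independent.
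Hamiltonians vanishing together with their differentials on $A$ allow us to perturb each $\Lambda_j$ freely among the Lagrangian subspaces containing $\xi_j$.
Among these, the ones containing a given real line other than $\bR\xi_j$ form a set that is empty or of codimension $n-1$.
A line common to the three $\Lambda_j$ is $\omega$-orthogonal to $\xi_1$ and $\xi_3$, and such lines form a manifold of dimension $2n-3$.
Treating the lines $\bR\xi_j$ separately, we see that the condition $\bigcap_j\Lambda_j\neq0$ has codimension at least
\[
  \min\{3(n-1)-(2n-3),\ 2(n-1)\}=n>1.
\]
By Lemma~\ref{lem:corner}(2), a small perturbation makes $\tilde\tau_Q(t)$ regular for all $t$.

Thus a corner of each $\tilde Q$ is joined to a corner of diameter less than $\gamma$ by a path of regular corners with missing vertices in $B_Q^*$.
This property survives $C^1$-small perturbations.
So does the property that the $\tilde Q$ are transverse and are the only rectangles of diameter at least $\gamma$.
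We may therefore apply Lemma~\ref{lem:generic} and then Proposition~\ref{prop:finger}, with $B=B_Q^*$, to remove one $\tilde Q$.
The finger move changes the submanifold only at points that were very close to the vertex of $\tilde Q$ in $B_Q^*$.
It does not affect the other large rectangles or their paths, so we can remove these in turn.
After a last application of Lemma~\ref{lem:generic}, we obtain a Hamiltonian diffeomorphism $\psi_3$ such that $\psi_3(L_2)$ is generic and all its rectangles have diameter less than $\gamma$.
The balls $B_Q^*$ are disjoint and have diameter at most $2\gamma/3$.
Hence we may assume that $\psi\coloneqq\psi_3\psi_2$ satisfies $\|\psi\|<\gamma$.

\smallskip
\emph{Step 7: the new balls.}
Set
\[
  \phi\coloneqq\psi\circ P\circ S\circ\psi_1.
\]
All the perturbations above can be supported in $O$.
Since $S(L_1)=L_1$, we have $\phi(L)=\psi P(L_1)=\psi_3(L_2)$.
The map $P\circ S$ preserves each $U_Q$ and is the identity outside their union, which gives (4).

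Let $R$ be a rectangle in $\phi(L)$.
The set $f\psi^{-1}(R)\subset Y_g$ has diameter less than $5\gamma$.
By \eqref{eq:connected}, it lies in a continuum $E\subset Y$ of diameter less than $\delta$.
Since $f$ is a surjection of compact spaces with connected fibers, $\psi(f^{-1}(r(E)))$ is a continuum in $\phi(L)$.
It contains $R$ and has diameter less than $\delta+6\gamma<2\delta$.
Let $B'_R$ be the open ball of radius $2\delta$ about a vertex of $R$, and put $\cB'\coloneqq(B'_R)_R$.
Then $(\phi(L),\cB')$ is admissible.
Since $\phi(L)$ lies within $2\gamma$ of $Y$, the choice of $\delta$ gives (2).

Finally, $\diam B'_R=4\delta<\varepsilon$ and $\diam\psi^{-1}(B'_R)\leq10\delta$.
Using the choice of $\delta$, then \eqref{eq:inverse}, and then the bound on $\psi_1$, we find
\[
  \diam\phi^{-1}(B'_R)\leq\frac{\varepsilon}{10}+\frac{2\varepsilon}{5}+\frac{2\varepsilon}{10}<\varepsilon.
\]
This proves (3).
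\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}, we may assume that $L$ is nondegenerate.
Let $O_0$ be an open ball containing $L$.
Since $L$ is connected, assigning $O_0$ to every rectangle gives an admissible pair $(L,\cB_0)$.
Put $\Phi_0\coloneqq\mathrm{id}$.

Suppose that we have an admissible pair $(\Phi_k(L),\cB_k)$ and an open set $O_k$ containing $\Phi_k(L)$ and the balls of $\cB_k$.
Choose $0<\varepsilon<2^{-k-1}$ so that $\Phi_k^{-1}$ takes sets of diameter at most $\varepsilon$ to sets of diameter less than $2^{-k-1}$.
Apply Proposition~\ref{prop:shrink} with $O=O_k$, and set
\[
  \Phi_{k+1}\coloneqq\phi\circ\Phi_k,
  \quad
  \cB_{k+1}\coloneqq\cB',
  \quad
  N_{k+1}\coloneqq N,
  \quad
  O_{k+1}\coloneqq\Int N.
\]
By property (3), for $k\geq1$ every ball $B\in\cB_k$ satisfies
\[
  \diam B<2^{-k},
  \qquad
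  \diam\Phi_k^{-1}(B)<2^{-k}.
\]
In particular, we take $\rho=2^{-k}$ at the $k$-th step for $k\geq1$.
Property (4) then gives
\[
  \sup|\Phi_{k+1}-\Phi_k|\leq2^{1-k},
  \qquad
  \sup|\Phi_{k+1}^{-1}-\Phi_k^{-1}|\leq2^{1-k}.
\]
Hence both $(\Phi_k)_k$ and $(\Phi_k^{-1})_k$ converge uniformly, and their limits are inverse to each other.
All the $\Phi_k$ are supported in $O_0$, so $\Phi\coloneqq\lim_k\Phi_k$ is a Hamiltonian homeomorphism.

The compact sets $N_k$ decrease, and $\Phi_k(L)\subset N_k$ by property (2).
Thus $\Phi(L)\subset N_{k+1}$ for every $k$.
By property (1), $\Phi(L)$ contains no rectangle of diameter at least $2^{-k}K$, for any $k\geq1$.
It therefore contains no rectangle.
\end{proof}

\begin{remark}\label{rem:low}
The assumption $n\geq3$ is essential to the proof in two places.
A generic surface misses every $n$-dimensional set, so the walls create no large rectangles.
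In addition, the positive level sets of $\partial_1h$ in $\bR^{n-1}$ are connected, so nearby points of $P(L_1)$ are joined by small paths.
Both facts fail for $n=2$, and for $n=1$ there are no isotropic surfaces at all.
\end{remark}

\end{document}
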